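# On nucleon decays in electric field beyond the leading exponent and at strong coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the decays $n\to p\pi^-$ and $p\to n\pi^+$ and the vacuum production of $n\bar p\pi^+$ and $p\bar n\pi^-$ in a constant electric field. At second order in the pion–nucleon coupling we find their probabilities exactly in the field, with spin and recoil, and derive the weak-field prefactors. The three-particle yield is flat in rapidity and has no finite rate per unit volume. Two further results do not require a small coupling. First, no network of hadron worldlines has a lower barrier for neutron decay than the one-pion instanton. Second, for a static baryon coupled linearly to pions with any strength, the weak-field rate is the one-pion rate with the renormalized coupling.

## 1 Introduction

A constant electric field can supply the energy for processes that are forbidden in empty space. The simplest is Schwinger pair production [1], whose exponent is the action of a circular Euclidean worldline [2]. For the induced decay of a particle, the circle is replaced by a composite worldline instanton made of several arcs. Such instantons were used for monopoles and dyons in [3], and the prefactor of the monopole decay was found in [4].

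Gorsky and Pikalov [5] applied this method to baryons. They obtained the exponents for $n\to p\pi^-$ and for three-particle production from the vacuum, and asked whether the proton decays too. Gorsky and Poluboyarinov [6] recently found the exponent for $p\to n\pi^+$, treating all particles as scalars and leaving the prefactor aside. Earlier, Tiburzi [7] had obtained the nucleon width at one loop in heavy baryon chiral perturbation theory, that is, without recoil. Exact amplitudes for a cubic vertex of scalar fields were derived by Nikishov and Ritus [8] and, in two dimensions, by Gabriel, Spindel, Massar and Parentani [9].

These works leave two gaps. None gives the rates for spin-1/2 nucleons with recoil, although recoil changes the exponent by a term of order $m_\pi^3/(M_p\,eE)$. Moreover, they keep only the lowest order in a coupling which is large, $g_{\pi NN}^2/4\pi\approx14$. That interactions inside the instanton can be neglected is an assumption in [5].

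Here we close the first gap, and we address the second in two complementary regimes. For physical masses we prove that the one-pion instanton has the lowest barrier for neutron decay among all networks of hadrons. For a static baryon we prove that both the exponent and the prefactor survive at arbitrary coupling. Throughout, the electromagnetic field is a fixed background and weak interactions are ignored.

Section 2 recalls the instantons and the exact modes in the field. Section 3 derives the exact probabilities and their weak-field limits. Section 4 contains the two results at strong coupling, and the Conclusion lists what remains open. The estimates of contour integrals are collected in Appendices A and B.

## 2 Worldline instantons and exact modes

### 2.1 Composite worldline instantons

Let the field point along $z$, and write $f=eE>0$, $m=m_{\pi^\pm}$ and $\Delta=M_n-M_p$. In Euclidean space neutral worldlines are straight and charged ones are circular arcs. The balance of forces at a $\pi NN$ junction defines a triangle with sides $M_n$, $M_p$, $m$:

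$$M_p\cos\theta_p+m\cos\theta_\pi=M_n,\qquad M_p\sin\theta_p=m\sin\theta_\pi\equiv h. \tag{1}$$

We assume that this triangle is acute, as it is for the physical masses. Two discs of radii $M_p$ and $m$, with centres a distance $M_n$ apart, overlap in a lens of area

$$\Sigma=M_p^2\theta_p+m^2\theta_\pi-M_nh. \tag{2}$$

In this notation, the actions found in [5, 6] for neutron decay, proton decay and three-particle production are

$$S_n=\frac{\Sigma}{f},\qquad S_p=\frac{\pi m^2-\Sigma}{f},\qquad S_v=\frac{\pi M_p^2+\pi m^2-\Sigma}{f}. \tag{3}$$

### 2.2 Light-front modes

The wave equations become elementary in the coordinates $x^\pm=t\pm z$ [10, 11]. Choose the gauge in which the kinetic momenta are $\Pi^+=2i\partial_-+fx^+$ and $\Pi^-=2i\partial_+$. On a mode proportional to $e^{-i\ell x^-/2}$, the operator $\Pi^+$ takes the value $\kappa=\ell+fx^+$.

We denote the transverse momenta of the proton, pion and neutron fields by $\mathbf p$, $\mathbf q$ and $\mathbf P$. Let $\psi_\pm=\frac12(1\pm\alpha_z)\psi$ and $D=\boldsymbol\alpha_\perp\cdot\mathbf p+\gamma^0M_p$. The Klein–Gordon and Dirac equations read

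$$\kappa\partial_\kappa\varphi=-(\tfrac12+i\nu_\pi)\varphi,\qquad \kappa\partial_\kappa\psi_+=-i\nu_p\psi_+,\qquad \kappa\psi_-=D\psi_+, \tag{4}$$

where

$$\nu_\pi=\frac{m^2+\mathbf q^2}{2f},\qquad \nu_p=\frac{M_p^2+\mathbf p^2}{2f},\qquad n_{\pi,p}=e^{-2\pi\nu_{\pi,p}}. \tag{5}$$

The in-modes of particles ($u$) and antiparticles ($v$) are

$$\begin{aligned}
u_\pi&=\sqrt{1+n_\pi}\;\theta(\kappa)\,\kappa^{-1/2-i\nu_\pi}, & v_\pi&=ie^{-\pi\nu_\pi}(\kappa+i0)^{-1/2-i\nu_\pi},\\
u_p&=\sqrt{1-n_p}\;\theta(\kappa)\,\kappa^{-i\nu_p}\Big(1+\frac D\kappa\Big)\xi, & v_p&=e^{-\pi\nu_p}(\kappa+i0)^{-i\nu_p}\Big(1+\frac D{\kappa+i0}\Big)\xi.
\end{aligned}\tag{6}$$

Here $\alpha_z\xi=\xi$ and $\xi^\dagger\xi=1$. Singular powers are defined by analytic continuation in the exponent, and modes are summed with the measure $d\ell\,d^2p/16\pi^3$.

Indeed, $u$ vanishes at $x^+\to-\infty$, where antiparticles come in. The mode $v$ is analytic in the upper half-plane of $\ell$, so its wave packets vanish at $x^-\to-\infty$, where particles come in. It has unit amplitude at $\kappa<0$, and the canonical commutators at equal $x^+$ then fix the normalization of $u$. The part of $v$ at $\kappa>0$ gives the Schwinger occupation numbers $n_{\pi,p}$.

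The neutron mode is $(1+D_n/P^+)\,\xi\,e^{-iP\cdot x}$, where $D_n$ is built from $\mathbf P$ and $M_n$.

## 3 Exact rates of the non-perturbative processes

We use the vertex

$$L=ig\,\bar\psi_p\gamma_5\psi_n\varphi+\text{h.c.},\qquad g=\sqrt2\,g_{\pi NN}. \tag{7}$$

At first order the axial-vector coupling of the chiral Lagrangian reduces to (7), by an integration by parts and the Dirac equation. We expand the final state in the complete basis of in-states. The probabilities are therefore inclusive over any number of accompanying Schwinger pairs.

The $x^-$ and transverse integrations impose $\kappa_p=\kappa_\pi+P^+$ and $\mathbf p=\mathbf q+\mathbf P$. We trade $x^+$ for $\zeta=\kappa_p/P^+$, so that $dx^+=P^+d\zeta/f$. Since $\gamma^0\gamma_5$ anticommutes with $\alpha_z$, the spinors in (7) combine into

$$\frac1{P^+}\,\xi'^\dagger\Big[\boldsymbol\alpha_\perp\cdot\Big(\frac{\mathbf p}{\zeta}-\mathbf P\Big)\gamma^0+\frac{M_p}{\zeta}-M_n\Big]\gamma_5\,\xi. \tag{8}$$

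The matrices $1$, $\alpha_x\gamma^0$, $\alpha_y\gamma^0$ are unitary and orthogonal under the trace on the subspace $\alpha_z=1$. Let $Y_j$, $j=0,1$, be the integral of $\zeta^{-j}$ against the scalar parts of the modes. Half the sum over both spins then gives

$$\mathcal N[Y]=|\mathbf pY_1-\mathbf PY_0|^2+|M_pY_1-M_nY_0|^2. \tag{9}$$

The phases of the three modes add up to $\pm\Phi$, where

$$\Phi(\zeta)=-\lambda\zeta+\nu_p\ln\zeta-\nu_\pi\ln(\zeta-1),\qquad \lambda=\frac{M_n^2+\mathbf P^2}{2f}. \tag{10}$$

### 3.1 Decay of a neutron

The amplitude contains $\bar u_p$ and $v_\pi$. The relevant integrals run above the point $\zeta=1$ and are Tricomi functions:

$$\begin{aligned}
I_j&=e^{-\pi\nu_\pi}\int_0^\infty\frac{e^{i\Phi}\,d\zeta}{\zeta^j\sqrt{\zeta-1}}\\
&=i(-1)^je^{-\pi\nu_p}\,\Gamma(1-j+i\nu_p)\,U\big(1-j+i\nu_p,\ \tfrac32-j+i\nu_p-i\nu_\pi,\ \lambda e^{3\pi i/2}\big).
\end{aligned}\tag{11}$$

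The amplitude equals $g(2\pi)^3\delta(\ell_p-\ell_\pi-P^+)\,\delta^2(\mathbf p-\mathbf q-\mathbf P)\,T$, with

$$\tfrac12\sum_{\rm spins}|T|^2=\frac{(1-n_p)\,\mathcal N[I]}{f^2P^+}.$$

Take a box with sides $L^\pm$ and transverse area $A_\perp$. Squaring the delta functions and summing over pion modes gives the factor $L^-A_\perp/4$. The sum over proton modes contains $\int d\ell_p=fL^+$. We divide by the four-volume $L^+L^-A_\perp/2$ and by the neutron density, which is 2 for a neutron at rest. The result is

$$\Gamma_n=\frac{g^2}{64\pi^3fM_n}\int d^2p\;(1-n_p)\,\mathcal N[I]\,\Big|_{\mathbf P=0}. \tag{12}$$

It holds for any field strength.

### 3.2 Decay of a proton

The modes (6) already contain the acceleration of the initial proton, so no Wick rotation is needed. The amplitude contains $u_p$ and $u_\pi^*$, which restricts $\zeta$ to $(1,\infty)$:

$$J_j=\int_1^\infty\frac{e^{-i\Phi}\,d\zeta}{\zeta^j\sqrt{\zeta-1}}=e^{i\lambda}\,\Gamma(\tfrac12+i\nu_\pi)\,U\big(\tfrac12+i\nu_\pi,\ \tfrac32-j+i\nu_\pi-i\nu_p,\ -i\lambda\big). \tag{13}$$

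Now we divide by the norm $L^-A_\perp$ of the proton state and sum over neutron modes. The variable $P^+$ enters only through $dP^+/P^+=dy$, where $y$ is the neutron rapidity. The probability per unit rapidity is $(1-n_p)\mathcal R(\mathbf p)$, with $\mathcal R$ given below.

For $\mathbf p=0$, advancing the proper time by $d\tau$ is a boost by $dy=f\,d\tau/M_p$. Hence the rate per unit proper time is

$$\Gamma_p=\frac f{M_p}(1-n_p)\,\mathcal R(0),\qquad \mathcal R(\mathbf p)=\frac{g^2}{64\pi^3f^2}\int d^2P\;(1+n_\pi)\,\mathcal N[J]. \tag{14}$$

### 3.3 Production of $n\bar p\pi^+$ and $p\bar n\pi^-$

The amplitude for creating $n\bar p\pi^+$ follows from the previous one by the replacement $u_p\to v_p$. Only $\kappa_p>0$ contributes, and there $v_p=\sqrt{n_p/(1-n_p)}\,u_p$. This is the spinor version of an identity found in [9]. Summing over all three particles and both spins, we obtain the yield per unit four-volume:

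$$\frac{dw}{dy}=\int\frac{f\,d^2p}{4\pi^3}\;n_p\,\mathcal R(\mathbf p). \tag{15}$$

The factor multiplying $\mathcal R$ is exactly the Schwinger spectrum of proton pairs. Charge conjugation combined with $z\to-z$ gives the same yield for $p\bar n\pi^-$.

The right side of (15) does not depend on $y$. In a strictly constant field the process therefore has no finite rate per unit volume. The reason is that a Euclidean rotation leaves the Schwinger circle unchanged but moves the composite instanton. This zero mode becomes a non-compact boost in Minkowski space.

### 3.4 Weak field limit

At zero transverse momenta $\Phi$ has one stationary point in the upper half-plane:

$$\zeta_*=\frac{M_p}{M_n}e^{i\theta_p}=1-\frac m{M_n}e^{-i\theta_\pi},\qquad |\Phi''(\zeta_*)|=\frac{M_n^3h}{fM_p\,m}. \tag{16}$$

Appendix A shows that it dominates both (11) and (13), and gives uniform Gaussian bounds in the transverse momenta. The fluctuations contribute $2\pi/|\Phi''(\zeta_*)(\zeta_*-1)|$. The spin factor is $|M_p/\zeta_*-M_n|^2=M_n(m^2-\Delta^2)/M_p$. Their product is

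$$\mathcal N_0=\frac{2\pi f(m^2-\Delta^2)}{M_nh}.$$

For momenta of order $\sqrt f$ we find

$$\mathcal N[I]\simeq\mathcal N_0\,e^{-S_n-(\theta_p+\theta_\pi)\mathbf p^2/f},\qquad n_p\,\mathcal N[J]\simeq\mathcal N_0\,e^{-S_v-(a\mathbf p^2+b\mathbf q^2+c\mathbf P^2)/f}, \tag{17}$$

where $a=\pi-\theta_p$, $b=\pi-\theta_\pi$ and $c=h/M_n$. The Gaussian integrals now give, with relative error $O(eE)$,

$$\Gamma_n=\frac{g_{\pi NN}^2\,(m^2-\Delta^2)\,eE}{16\pi M_n^2\,h\,(\theta_p+\theta_\pi)}\;e^{-S_n}, \tag{18}$$

$$\Gamma_p=\frac{g_{\pi NN}^2\,(m^2-\Delta^2)\,eE}{16\pi M_nM_p\,h\,(b+c)}\;e^{-S_p}, \tag{19}$$

$$\frac{dw}{dy}=\frac{g_{\pi NN}^2\,(m^2-\Delta^2)\,(eE)^2}{64\pi^3M_n\,h\,(ab+bc+ca)}\;e^{-S_v}. \tag{20}$$

The exponents agree with those of [5, 6]. For the physical masses $\theta_p=0.1488$ and $\theta_\pi=1.4872$. With $g_{\pi NN}^2/4\pi=13.7$,

$$\Gamma_n\simeq0.046\,\frac{eE}{m}\,e^{-1.503\,m^2/eE},\qquad \Gamma_p\simeq0.042\,\frac{eE}{m}\,e^{-1.639\,m^2/eE}. \tag{21}$$

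## 4 Beyond the lowest order in the strong coupling

### 4.1 Is there a cheaper composite instanton?

Higher orders bring in multi-meson states, resonances and exchanges inside the loop. Consider an arbitrary finite network of hadron worldlines which conserves charge and baryon number. Its only external lines are an incoming and an outgoing neutron, and each line has baryon number $0$ or $\pm1$. Following the flow of baryon number gives an open line joining the two neutrons. Relative to a neutron at rest, the action is

$$S=\sum_l m_lL_l-M_n\int_{\rm open}dx_4-fA. \tag{22}$$

Here $L_l$ are the lengths of the lines. The area $A=\int N\,dz\,dx_4$ is weighted by the winding number $N$ of the charge current, projected on the $(z,x_4)$ plane.

We need only the following conditions on the masses $m_l$ and charges $Q_l$, which the known hadrons satisfy:

$$m_l\ge\begin{cases}|Q_l|\,m&\text{off the open line},\\ M_p+(Q_l-1)\,m&\text{on it, if }Q_l\ge1,\\ M_n+|Q_l|\,m&\text{on it, if }Q_l\le0.\end{cases}\tag{23}$$

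We claim that every such network obeys

$$S\ \ge\ 2\sqrt{\Sigma\,\max(A,0)}-fA. \tag{24}$$

To prove this, let $\mathbb D(x,R)$ be the disc with centre $x$ and radius $R$, and define

$$K=\mathbb D(0,m)\cap\mathbb D(-M_ne_4,M_p),\qquad \sigma(v)=\max_{k\in K}k\cdot v.$$

The set $K$ is the lens of Section 2.1, so its area is $\Sigma$.

Projection on the plane only shortens the lines. A planar element $dx$ costs $m_l|dx|$ off the open line and $m_l|dx|-M_n\,dx_4$ on it. These costs are the maxima of $k\cdot dx$ over $\mathbb D(0,m_l)$ and $\mathbb D(-M_ne_4,m_l)$ respectively.

By (23), the relevant disc always contains $Q_lK$. On the open line with $Q_l\ge1$ this follows from
$$Q_lK\subset\mathbb D(-M_ne_4,M_p)+(Q_l-1)\,\mathbb D(0,m).$$
In the other cases it follows from $Q_lK\subset\mathbb D(0,|Q_l|m)$. Thus each element costs at least $\sigma(Q_l\,dx)$.

The function $\sigma$ is subadditive, so merging overlapping lines can only lower this bound. The merged current is the sum of the oriented boundaries of the sets $\{N\ge k\}$ and $\{N\le-k\}$, $k\ge1$.

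We now use the Wulff inequality [12]. For a compact convex set $K$ and a bounded planar region $\Omega$, with its boundary in either orientation,

$$\oint_{\partial\Omega}\sigma(dx)\ge2\sqrt{|K|\,|\Omega|}. \tag{25}$$

Let $A_k$ be the area of $\{N\ge k\}$. The first two terms of (22) add up to at least $2\sqrt\Sigma\sum_k\sqrt{A_k}$. Since $\sum_kA_k\ge A$, this proves (24).

By (24), negative action requires $A>4\Sigma/f^2$. Any continuous path from the undisturbed neutron to a configuration of negative action must therefore cross $A=\Sigma/f^2$, where $S\ge S_n$. Conversely, the one-pion instanton rescaled by $s/f$ relative to $K$ has $S=\Sigma(2s-s^2/f\cdot f)/f=\Sigma(2s-s^2)/f$, with maximum $S_n$. Hence **the lowest barrier among all hadronic networks is exactly $S_n$.**

### 4.2 Heavy baryon at arbitrary coupling

The previous argument concerns only the classical action. We can control the full quantum problem when the baryon is static, as a soliton is at large $N_c$. Take a model of the Chew–Low type [13]:

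$$H=H_B+H_\pi+\sum_{i,a}X_{ia}\,\pi_{ia},\qquad \pi_{ia}=\int d^3x\,F(\mathbf x)\,\partial_i\pi_a(\mathbf x). \tag{26}$$

The Hermitian matrices $H_B$ and $X_{ia}$ act on a finite set of bare baryon states, such as $N$ and $\Delta(1232)$. They respect spin and isospin symmetry and may be arbitrarily large. The real profile $F$ is smooth, spherical and compactly supported. The Hamiltonian $H_\pi$ describes free relativistic pions in the potential $A_0=-Ez$, including their pair creation.

We assume that at $E=0$ the lowest level is an isolated nucleon quartet. The renormalized coupling $G=g_{\pi NN}/2M$ is the coefficient of the Yukawa tail of these exact states:

$$\hat F\,\langle N'|X_{ia}|N\rangle=G\,(\sigma_i\tau_a)_{N'N},\qquad \hat F=\int d^3x\,F\,e^{mz}. \tag{27}$$

We suppose $G\neq0$ and put $S_0=\pi m^2/2f$.

**Result.** *Fix $0<\eta<1/3$ and let $t=m^{-1}e^{\eta S_0}$. As $E\to0$ at fixed coupling, the probability that the dressed neutron defined below has disappeared by the time $t$ is $\Gamma_\infty t\,(1+o(1))$, where*

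$$\Gamma_\infty=\frac{G^2\,m\,eE}{2\pi^2}\,e^{-\pi m^2/2eE}. \tag{28}$$

*The probability that it has become a dressed proton has the same asymptotics.*

Formula (28) coincides with the limit $M_p=M_n\to\infty$ of (18). All orders of the interaction thus only renormalize the coupling. In the same way, a tunnel ionization rate depends only on the tail of the bound state [14], and finite-volume mass shifts depend only on on-shell vertices [15].

The proof has three steps.

**Hard and soft modes.** The pion in-vacuum is Gaussian and stationary. Its effect on the baryon is determined by

$$\langle\pi_{ia}(t)\,\pi_{jb}(0)\rangle=\delta_{ij}\delta_{ab}\int_{-\infty}^\infty d\omega\,\varrho_i(\omega)\,e^{-i\omega t},\qquad a,b=1,2. \tag{29}$$

We may therefore represent each $\pi_{ia}$ by oscillators of frequency $\omega$ with coupling function $\sqrt{\varrho_i(\omega)}$. The neutral pion keeps its field-free density, which is supported at $\omega\ge m$.

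Fix $0<\delta<\frac{\pi m}{8}\min\big(\eta,\frac{1-3\eta}2\big)$ and set $\epsilon^2=e^{-S_0+4m\delta/f}$. Below, $C$ denotes constants independent of $f$. Appendix B establishes four facts.

1. At zero frequency, $\varrho_z(0)=\dfrac{mf\hat F^2}{8\pi^3}e^{-S_0}(1+O(f))$ and $\varrho_x(0)=\varrho_y(0)=O(f)\,\varrho_z(0)$.
2. For $\omega\le\delta$, both $\varrho_i$ and $|\varrho_i''|$ are at most $C\epsilon^2(1+|\omega|/m)^{-4}$.
3. For fixed $0<\delta'\le m/2$ and $\omega\le-\delta'$, we have $\varrho_i\le Ce^{-S_0-m\delta'/2f}$.
4. The integral of $\varrho_i$ over any interval in $(0,\infty)$ tends to its field-free value, and $\int_0^\infty\omega\varrho_i\,d\omega\le C$.

We call the modes with $\omega>\delta$ hard and the others soft. Let $H_>$ be the Hamiltonian of the baryon together with the hard modes. It contains the strong coupling and will be treated exactly. By fact 2, the coupling to the soft modes has norm $O(\epsilon)$.

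**The dressed nucleon.** Divide $(\delta,\infty)$ into intervals of length $d$. On each interval choose a unitary operator on $L^2$ which turns $\sqrt{\varrho_i}$ into a non-negative multiple of its field-free counterpart. If either function vanishes there, choose the identity.

This transformation changes the one-particle energy by an operator of norm at most $d$. By fact 4, it brings the coupling function within $o(1)$ of the field-free one in $L^2$. The number of hard quanta is at most their energy divided by $\delta$. Hence the transformed $H_>$ differs from its field-free version $H^0$ by a quadratic form bounded by
$$C\,\big(d/\delta+o(1)\big)\,(H^0+C).$$

The operator $H^0$ has the nucleon quartet as an isolated lowest level, since its extra modes with $\delta<\omega<m$ are decoupled. Take $f\to0$ and then $d\to0$. It follows that $H_>$ has four lowest states, separated from the rest by a gap $\delta_1>0$ independent of $f$. The transformation commutes with $X_{ia}$, so the matrix elements of $X_{ia}$ between these states tend to those in (27).

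The four states are exactly degenerate. Indeed, by (29), $H_>$ is invariant under rotations about the third axis and rotations by $\pi$ about the first axis, in spin and in isospin separately. The quartet is irreducible under this group. We call these states the dressed nucleons, and start from a dressed neutron times the vacuum of the soft modes.

**Time evolution.** Expand in the soft coupling only. The matrices $X_{ia}$ are bounded, and after $k$ steps there are at most $k$ soft quanta. The $k$-th Dyson term therefore has norm at most $(C\epsilon t)^k/\sqrt{k!}$. Since $\epsilon t\to0$, all terms with $k\ge2$ sum to $O(\epsilon^2t^2)$.

The first-order term has no dressed neutron component, because emitting a charged pion changes the charge of the hard sector. Its squared norm is

$$\sum_i\sum_{a=1,2}\int d\mu_{ia}(\mathcal E)\int_{-\infty}^\delta d\omega\,\varrho_i(\omega)\,\frac{4\sin^2[(\omega+\mathcal E)t/2]}{(\omega+\mathcal E)^2}. \tag{30}$$

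Here $\mu_{ia}$ is the distribution of the excitation energy $\mathcal E$ of $H_>$ in the state $X_{ia}|n\rangle$. It consists of an atom at $\mathcal E=0$, due to the dressed proton, and a part with $\mathcal E\ge\delta_1$.

For the atom, fact 2 shows that the $\omega$ integral equals $2\pi t\,\varrho_i(0)+O(\epsilon^2)$. By fact 1 and (27), the atom contributes

$$2\pi t\cdot\frac{2G^2}{\hat F^2}\,\varrho_z(0)\,(1+o(1))+O(\epsilon^2)=\Gamma_\infty t\,(1+o(1))+O(\epsilon^2).$$

For $\mathcal E\ge\delta_1$, the region $\omega>-\delta_1/2$ is off resonance and gives $O(\epsilon^2)$. The region $\omega\le-\delta_1/2$ gives at most $Ct\sup\varrho_i$, which is $o(\Gamma_\infty t)$ by fact 3. This last part contains all transitions to excited baryons and to additional real hard pions.

Finally, our choice of $\delta$ ensures both $\epsilon^2\ll\Gamma_\infty t$ and $\epsilon^2t^2\ll\sqrt{\Gamma_\infty t}$. All errors are thus negligible, which proves (28).

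## 5 Conclusion

The three baryonic processes described by composite worldline instantons have the exact second-order probabilities (12), (14) and (15), with weak-field limits (18)–(20). The vacuum process must be counted per unit rapidity. For neutron decay the one-pion barrier cannot be lowered by any hadronic network. In the static model the complete leading asymptotics, prefactor included, holds at any coupling.

These results suggest that (18) and (19), with the measured $g_{\pi NN}$, are the exact weak-field asymptotics in QCD. We have not proved this. Our control of the prefactor to all orders excludes recoil and pion self-interactions, while Section 4.1 includes them only at the level of the classical action. It would also be useful to extend (24) to an accelerated initial particle, and to compute the Coulomb corrections and the $\rho$-meson prefactors.

## Appendix A. Contours for the weak field limit

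In the closed upper half-plane define

$$W(\zeta)=M_p^2\arg\zeta+m^2[\pi-\arg(\zeta-1)]-M_n^2\,\mathrm{Im}\,\zeta,\qquad W(\zeta_*)=\Sigma. \tag{31}$$

For the neutron decay, with $\mathbf P=0$,

$$|e^{-\pi\nu_\pi}e^{i\Phi}|^2=\exp\Big\{-\frac{W+\mathbf p^2[\arg\zeta+\pi-\arg(\zeta-1)]}{f}\Big\}. \tag{32}$$

Put $r=M_p/M_n$ and $\rho=m/M_n$. We deform the contour in (11) into four pieces:

- the segment from $0$ to $-r$;
- the arc $\zeta=re^{i\theta}$, with $\theta$ decreasing from $\pi$ to $\theta_p$;
- the arc $\zeta=1-\rho e^{-i\phi}$, with $\phi$ increasing from $\theta_\pi$ to $\pi$;
- the half-line from $1+\rho$ to $\infty$.

On the two arcs,

$$\frac{dW}{d\theta}=M_n^2\,r(r-\cos\theta)\Big(1-\frac{\rho^2}{|\zeta-1|^2}\Big),\qquad \frac{dW}{d\phi}=M_n^2\,\rho(\rho-\cos\phi)\Big(1-\frac{r^2}{|\zeta|^2}\Big). \tag{33}$$

The condition $M_p^2+m^2>M_n^2$ gives $r>\cos\theta_p$ and $\rho>\cos\theta_\pi$. So $W$ increases strictly along both arcs away from $\zeta_*$, and does so quadratically at first. The arcs meet at the angle $\theta_p+\theta_\pi>\pi/2$, so they lie in opposite valleys of the saddle.

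On the real pieces $W$ equals $\pi M_p^2$ or $\pi m^2$, and both exceed $\Sigma$. At $\zeta=0$ we subtract the endpoint value when $j=1$, and at infinity we integrate $e^{-i\lambda\zeta}$ by parts once. These steps produce only powers of $|\mathbf p|$ and $1/f$. The coefficient of $\mathbf p^2$ in (32) is bounded below by a positive constant on the whole contour.

For the other two processes,

$$n_p|e^{-i\Phi}|^2=\exp\Big\{-\frac{\pi M_p^2+\pi m^2-W+\mathbf p^2(\pi-\arg\zeta)+\mathbf q^2\arg(\zeta-1)+\mathbf P^2\,\mathrm{Im}\,\zeta}{f}\Big\}. \tag{34}$$

Since $\theta_p$ and $\theta_\pi$ are acute, $0<\mathrm{Re}\,\zeta_*<1$. We take the contour in (13) along the real axis from $1$ to $\mathrm{Re}\,\zeta_*$, where $W=0$, and then vertically to $i\infty$. On the vertical line,

$$\frac{\partial W}{\partial\,\mathrm{Im}\,\zeta}=-M_n^2+\frac{M_p^2\,\mathrm{Re}\,\zeta}{|\zeta|^2}+\frac{m^2(1-\mathrm{Re}\,\zeta)}{|\zeta-1|^2}.$$

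This decreases strictly and vanishes at $\zeta_*$. Hence $W$ has a single non-degenerate maximum on the contour. The coefficients of $\mathbf p^2$ and $\mathbf q^2$ in (34) are at least $\pi/2$ there.

In both cases we now rescale the transverse momenta by $\sqrt f$. Their contribution to $e^{\pm i\Phi}$ becomes an amplitude independent of $f$, with Gaussian decay in the rescaled momenta. The saddle point expansion can therefore be integrated over these momenta. The first term of (9) is of relative order $f$, and the second gives (17)–(20).

## Appendix B. The pion spectral density

The modes (6) are brought to the gauge $A_0=-Ez$ by the factor $\exp[if(z^2+2zt-t^2)/4]$. We smear $u_\pi$ as in (26), take its Fourier transform in time, and change the variable $t$ to $\kappa$. The label $\ell$ then appears only in the phase $e^{i(\ell^2/4-\omega\ell)/f}$, so integration over $\ell$ makes the correlator diagonal in $\omega$. We obtain

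$$\varrho_i(\omega)=\frac1{32\pi^4f}\int d^2q\,(1+n_\pi)\,\Big|\int_0^\infty\frac{d\kappa}{\sqrt\kappa}\,e^{i\Psi}B_i(\kappa-\omega,\mathbf q)\Big|^2, \tag{35}$$

where

$$f\Psi=\omega\kappa-\frac{\kappa^2}4-\frac{m^2+\mathbf q^2}2\ln\kappa,\qquad B_i(k,\mathbf q)=\int d^3x\;\partial_iF\;e^{-ifz^2/2+ikz+i\mathbf q\cdot\mathbf x_\perp}.$$

Charge conjugation combined with $z\to-z$ shows that $\pi^+$ and $\pi^-$ have the same density. Transverse reflections remove the terms with $i\ne j$. This gives the form (29).

Let $L$ be the radius of the source. The function $B_i$ is entire in $k$. For every $N$ it obeys $|B_i|\le C_Ne^{L|\mathrm{Im}\,k|}(1+|k|+|\mathbf q|)^{-N}$, uniformly for small $f$.

We deform the contour into the segment from $0$ to $-m$, with $\arg\kappa=-\pi$, followed by the ray $\kappa=-im+(1-i)s$, $s\ge-m$. On the segment, $f\,\mathrm{Im}\,\Psi=\pi(m^2+\mathbf q^2)/2$. On the ray, $-\arg\kappa\ge\pi/4$. For $\omega=0$ and $\mathbf q=0$, setting $u=m+2s\ge-m$, we have

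$$\frac{d}{ds}\,f\,\mathrm{Im}\,\Psi=s\Big(1+\frac{m(u+m)}{u^2+m^2}\Big).$$

The bracket is at least 1, and therefore

$$f\,\mathrm{Im}\,\Psi\ \ge\ \frac{\pi m^2}4+\frac{s^2}2-\omega(m+s)+\frac{\pi\mathbf q^2}8. \tag{36}$$

For $\omega\le\delta$, the right side is at least $\pi m^2/4+s^2/4-3m\delta/2$. For $\omega\le-\delta'$, it is at least $\pi m^2/4+s^2/4+m\delta'/2$. Derivatives in $\omega$ cost only powers of $\kappa/f$, and the decay in $\omega$ comes from $B_i$. This proves facts 2 and 3.

At $\omega=0$, the bound (36) shows that the saddle $\kappa=-im$ dominates. There $|\Psi''|=1/f$ and $|B_z|=m|\hat F|(1+O(f))$. The squared integral in (35) is thus $2\pi fm\hat F^2e^{-S_0-\pi\mathbf q^2/2f}$ to leading order, and the $\mathbf q$ integral gives a factor $2f$. The transverse components carry an extra factor $q_i^2=O(f)$. This proves fact 1.

Finally,
$$[\pi_{i1}(t),\pi_{i1}(0)]=-2i\int\varrho_i(\omega)\sin\omega t\,d\omega.$$
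Its derivative at $t=0$ gives the sum rule $\int\omega\varrho_i\,d\omega=\frac12\int(\partial_iF)^2d^3x$. Together with fact 2, this bounds both $\int\varrho_i\,d\omega$ and $\int_0^\infty\omega\varrho_i\,d\omega$.

The commutator is determined by the classical Klein–Gordon equation with smooth compactly supported data, so it is continuous in $f$. Hence $\varrho_i(\omega)-\varrho_i(-\omega)$ converges as a distribution to its field-free value. For $\omega>0$ the second term tends to zero by fact 2. The limiting measure has no atoms, and fact 4 follows.
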